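# Comment on the energy-flux test for two-dimensional magnetohydrodynamic turbulence [Phys. Plasmas 9, 1484 (2002)]: exact results in a strong mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verma, Dar, and Eswaran inferred from simulations that the Elsässer energies and fluxes of two-dimensional magnetohydrodynamic turbulence obey $E^-/E^+\approx(\Pi^-/\Pi^+)^2$, which favors a Kolmogorov-like spectrum over that of Iroshnikov and Kraichnan. We determine these quantities rigorously for randomly forced turbulence in a strong mean field. When the Reynolds number and the ratio of mean field to fluctuation are both large, in any proportion, every stationary state carries constant fluxes. If the two species are forced with spectra of the same shape, then $E^-/E^+$ tends to the first power of $\Pi^-/\Pi^+$. For box-scale forcing and a sufficiently strong field we also prove that the spectrum is flat up to $k\sim\mathrm{Re}^{1/3}$. Neither phenomenology holds in this regime.

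---

In their comment on Biskamp and Schwarz [1], Verma, Dar, and Eswaran [2] argued that energy fluxes discriminate between theories of two-dimensional (2D) magnetohydrodynamic (MHD) turbulence better than spectral slopes do. Their evidence was numerical. Our purpose is to carry out the flux test exactly, from the MHD equations and without closure, when the mean field is strong. We confirm that the two fluxes need not be equal, but find a different relation between fluxes and energies and a different spectrum.

Let $E^\pm$ and $\Pi^\pm$ be the energies and fluxes of $\mathbf z^\pm=\mathbf u\pm\mathbf b$. The Iroshnikov-Kraichnan (IK) phenomenology, as extended by Dobrowolny *et al.* [3], gives

$$E(k)\sim(\Pi B_0)^{1/2}k^{-3/2},\qquad \Pi^+=\Pi^-.\tag{1}$$

The Kolmogorov-like phenomenology of Marsch [4] gives

$$E^\pm(k)=K^\pm(\Pi^\pm)^{4/3}(\Pi^\mp)^{-2/3}k^{-5/3}.\tag{2}$$

The simulations quoted in Ref. 2 found unequal fluxes, with

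$$E^-/E^+\approx(\Pi^-/\Pi^+)^2,\tag{3}$$

as Eq. (2) predicts for $K^+=K^-$.

Verma *et al.* [5] reported that the Kolmogorov-like model fits better even when the mean field is much larger than the fluctuations. Simulations on grids up to $8192^2$ with $B_0=0$ again favor it [6]. For a strong field, on the other hand, resonant interactions involve modes with $k_\parallel=0$ [7,8]. Tronko, Nazarenko, and Galtier [9] formally derived a 2D wave-kinetic equation and found flat steady spectra; theirs is the closest earlier work. Rigorous flux laws for randomly forced Navier-Stokes turbulence [10] assume a weak form of anomalous dissipation. We make no such assumption, and we know of no earlier proof of a constant flux for 2D MHD under large-scale random forcing.

We work in a periodic square of side $2\pi$, with mean field $B_0\hat{\mathbf x}$ and equal viscosity and resistivity $\nu$. Let $\epsilon$ be the injection rate of $E^++E^-$. We measure velocity in units of $z_0=(\epsilon/\nu)^{1/2}$, time in units of $1/\nu$, and flux in units of $\epsilon$. With $R=z_0/\nu$ and $B=B_0/z_0$, the equations are

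$$d\mathbf z^\pm=\big[\pm RB\,\partial_x\mathbf z^\pm-R\,P(\mathbf z^\mp\!\cdot\!\nabla\mathbf z^\pm)+\nabla^2\mathbf z^\pm\big]dt+\sum_l\mathbf f_l^\pm\,d\beta_l .\tag{4}$$

Here $P$ projects on solenoidal fields, and the $\beta_l$ are finitely many independent Brownian motions. The $\mathbf f_l^\pm$ are fixed solenoidal fields with wavenumbers at most $k_f$. All fields have zero mean. We write $\langle\cdot\rangle$ for the box average, $(\cdot,\cdot)$ and $\|\cdot\|$ for the associated scalar product and norm, and $z=(\mathbf z^+,\mathbf z^-)$.

We use the standard facts that Eq. (4) is globally well posed, that its solutions are smooth in space at positive times, and that it has stationary states [11,12]. Uniqueness of the stationary state is not needed. The terms proportional to $R$ conserve $\|z\|^2$. Itô's formula for powers of $\|z\|^2$ therefore gives, in every stationary state,

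$$\mathbb E\|\nabla z\|^2=1,\qquad \mathbb E\big[\|z\|^{2n}\|\nabla z\|^2\big]\le C_n,\tag{5}$$

with $C_n$ independent of $B$ and $R$.

Split $\mathbf z^\pm=U^\pm(y)\hat{\mathbf x}+\mathbf w^\pm$ into its $x$-average, the *shear*, and the remainder, the *waves*. Let $\bar f_l^\pm(y)\hat{\mathbf x}$ be the shear part of $\mathbf f^\pm_l$. The injection rate $\frac12\sum_l\|\mathbf f_l^\pm\|^2$ splits accordingly as $\epsilon_s^\pm+\epsilon_w^\pm$. We assume that these four rates are positive.

The energies are $E^\pm=\frac12\mathbb E\|\mathbf z^\pm\|^2$. Let $P_K$ project on $|\mathbf k|\le K$. For $K\ge k_f$, the energy balance of these modes gives the fluxes as

$$\Pi^\pm(K)\equiv R\,\mathbb E(\mathbf z^\mp\!\cdot\!\nabla\mathbf z^\pm,P_K\mathbf z^\pm)=\epsilon_s^\pm+\epsilon_w^\pm-\mathbb E\|\nabla P_K\mathbf z^\pm\|^2.\tag{6}$$

Finally, let $\gamma$ be the stationary Gaussian law of the linear system

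$$dU^\pm=\partial_y^2U^\pm dt+\sum_l\bar f_l^\pm\,d\beta_l .\tag{7}$$

Under $\gamma$, the mean of $\|\partial_yU^\pm\|^2$ is $\epsilon_s^\pm$, and the mean energy is $E_s^\pm=\frac14\sum_l\|\partial_y^{-1}\bar f_l^\pm\|^2$.

**Theorem 1.** *Fix the forcing, $K_1\ge k_f$, and $\eta>0$. There is an $M$ such that every stationary state of Eq. (4) with $B\ge M$ and $R\ge M$ satisfies*

$$|E^\pm-E_s^\pm|<\eta,\qquad |\Pi^\pm(K)-\epsilon_w^\pm|<\eta\quad\text{for }k_f\le K\le K_1 .$$

Thus the rms fluctuation is of order $z_0$. Up to constants, $R$ is the Reynolds number and $B$ is the ratio of mean field to fluctuation. No relation between them is imposed, so $R$ may tend to infinity at a fixed large $B$.

Suppose that the forcing spectrum of $\mathbf z^-$ is $r$ times that of $\mathbf z^+$. Then $E_s^-=rE_s^+$ and $\epsilon_w^-=r\epsilon_w^+$. In the limit $B,R\to\infty$, Eq. (3) is therefore replaced by

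$$E^-/E^+=\Pi^-/\Pi^+=r.\tag{8}$$

For $r\neq1$ this contradicts both Eq. (1) and Eq. (3). For general forcing the two ratios are independent, and the minority species can carry the larger flux.

For the spectrum we force only the shell $|\mathbf k|=1$. Each $\mathbf z^\pm$ is driven by the four fields

$$\sqrt{2\epsilon_s^\pm}\,\hat{\mathbf x}\cos y,\quad\sqrt{2\epsilon_s^\pm}\,\hat{\mathbf x}\sin y,\quad\sqrt{2\epsilon_w^\pm}\,\hat{\mathbf y}\cos x,\quad\sqrt{2\epsilon_w^\pm}\,\hat{\mathbf y}\sin x,\tag{9}$$

with eight independent Brownian motions in all. Then $E_s^\pm=\epsilon_s^\pm/2$. The Reynolds number seen by $\mathbf z^\pm$ is $\rho^\pm=R(E_s^\mp)^{1/2}$.

Fix $0<\delta\le1/2$. Let $E^\pm(k)$ be the mean energy of $\mathbf z^\pm$ in the shell $k\le|\mathbf k|<k+1$, conditioned on

$$\delta^2\le\|U^\mp\|^2/\epsilon_s^\mp\le\delta^{-2}.$$

This discards only unusually weak or strong shears, whose probability under $\gamma$ is at most $2\delta^2$.

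**Theorem 2.** *Take the forcing (9). There are $c,C>0$, depending only on $\delta$, with the following property. If $\rho^\pm\ge C$ and $B$ exceeds a threshold depending on $R$, $\delta$, and the forcing, then every stationary state satisfies*

$$c\,\frac{\epsilon_w^\pm}{\rho^\pm}\le E^\pm(k)\le C\,\frac{\epsilon_w^\pm}{\rho^\pm}\qquad\text{for all integers }2\le k\le c\,(\rho^\pm)^{1/3}.\tag{10}$$

*Moreover, $\Pi^\pm(K)/\epsilon_w^\pm\to1$ if first $B\to\infty$ and then $\rho^\pm\to\infty$ with $1\le K=o\big((\rho^\pm)^{1/3}\big)$.*

Restore the units of velocity and time, and let $\asymp$ denote equality within constant factors. Equation (10) then gives

$$E^\pm(k)\asymp\frac{\Pi^\pm}{(E_s^\mp)^{1/2}}\,k^0,\qquad \frac{E^-(k)}{E^+(k)}\asymp\Big(\frac{\Pi^-}{\Pi^+}\Big)^{3/2},\tag{11}$$

the second relation being for $\epsilon_s^\pm=\epsilon_w^\pm$. The constants do not depend on the imbalance.

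We now prove the theorems. Consider stationary states with $B_n\to\infty$ and $R_n\to R\in(0,\infty]$. By Eq. (5) their laws are tight in $L^2$, so a subsequence converges weakly to a measure $\mu$. We call $\mu$ a *limit state* and write $\mu(F)$ for the mean of $F$. Means of continuous functions on $L^2$ of polynomial growth converge along the subsequence, and $\mu(\|\nabla z\|^2)\le1$.

The main difficulty is the shear. It relaxes on the viscous time, over which even a small wave stress can accumulate when $R\gg B$. We avoid estimating this stress by replacing the shear modes with Casimir invariants of ideal 2D MHD [13]. Exact invariants are used as observables in a similar spirit in Kuksin's theory of the inviscid limit [12].

**Lemma 1.** *In every limit state, $(U^+,U^-)$ has law $\gamma$.*

*Proof.* Write $\mathbf b=(\partial_ya,-\partial_xa)$ with $\langle a\rangle=0$, and put $Y=y+a/B$. Take $B\ge1$. The total field $\mathbf B=B\hat{\mathbf x}+\mathbf b$ satisfies $\mathbf B\cdot\nabla Y=0$. With vorticity $\omega$ and current $j$, Eq. (4) reads

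$$d\omega=\big[R(\mathbf B\!\cdot\!\nabla j-\mathbf u\!\cdot\!\nabla\omega)+\nabla^2\omega\big]dt+\sum_l\omega_l\,d\beta_l,$$

$$da=\big[-RB\,\mathbf u\!\cdot\!\nabla Y+\nabla^2a\big]dt+\sum_la_l\,d\beta_l,$$

where $\omega_l$ and $a_l$ are fixed trigonometric polynomials. For $H(y)=\cos ny$ or $\sin ny$, $n\ge1$, define

$$I_1=B\langle H(Y)\rangle,\qquad I_2=\langle\omega H(Y)\rangle .$$

Their linear parts are

$$I_1^0=\langle aH'(y)\rangle=-\langle b_xH(y)\rangle,\qquad I_2^0=\langle\omega H(y)\rangle=\langle u_xH'(y)\rangle .$$

As $H$ varies, these give all the Fourier coefficients of the shear.

The terms proportional to $R$ drop out of $dI_1$ and $dI_2$ exactly, because

$$\langle\mathbf u\!\cdot\!\nabla H(Y)\rangle=\langle\mathbf u\!\cdot\!\nabla[\omega H(Y)]\rangle=\langle H(Y)\,\mathbf B\!\cdot\!\nabla j\rangle=0 .$$

With $H$ and its derivatives evaluated at $Y$, Itô's formula leaves

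$$dI_1=\Big[\langle H'\nabla^2a\rangle+\frac1{2B}\sum_l\langle H''a_l^2\rangle\Big]dt+\sum_l\langle H'a_l\rangle\,d\beta_l,$$

$$\begin{aligned}dI_2={}&\Big[\langle\omega H''|\nabla Y|^2\rangle+\frac2B\langle\omega H'\nabla^2a\rangle+\sum_l\Big(\frac{\langle\omega_lH'a_l\rangle}{B}+\frac{\langle\omega H''a_l^2\rangle}{2B^2}\Big)\Big]dt\\&+\sum_l\Big[\langle\omega_lH\rangle+\frac{\langle\omega H'a_l\rangle}{B}\Big]d\beta_l .\end{aligned}$$

Now use $|Y-y|=|a|/B$, the identity $|\nabla Y|^2=1+2b_x/B+|\mathbf b|^2/B^2$, and Ladyzhenskaya's inequality $\|\mathbf b\|_{L^4}^2\le C\|\mathbf b\|\,\|\nabla\mathbf b\|$. For $i=1,2$ we obtain

$$dI_i=(-n^2I_i+r)\,dt+\sum_l\big[I_i^0(\mathbf f_l)+r_l\big]d\beta_l,$$

where

$$|r|+|I_i-I_i^0|\le\frac CB(1+\|z\|)(1+\|\nabla z\|^2),\qquad |r_l|\le\frac CB\|\nabla z\| .$$

The constant depends only on $n$ and the forcing.

Let $\zeta_i$ solve the same equation with $r=r_l=0$ and the same initial value. Variation of constants, Itô's isometry, and Eq. (5) give $\mathbb E|I_i^0(t)-\zeta_i(t)|\le C/B$ for all $t$ and all $R$. The joint law of finitely many $I_i^0(t)$ does not depend on $t$. That of the corresponding $\zeta_i(t)$ tends to the marginal of $\gamma$ as $t\to\infty$. Letting $B\to\infty$ proves the lemma. ∎

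The next step is resonant averaging, in the manner of Kuksin and Maiocchi [14]. A *test function* is a smooth function of finitely many Fourier coefficients whose derivatives grow at most polynomially. Define

$$T_sz=\big(\mathbf z^+(x+s,y),\,\mathbf z^-(x-s,y)\big),\qquad \mathcal LF=DF[\nabla^2z]+\tfrac12\sum_lD^2F[\mathbf f_l,\mathbf f_l].$$

**Lemma 2.** *If a test function $F$ is invariant under all $T_s$, then in every limit state*

$$\mu\Big(DF\big[P(U^-\partial_x\mathbf w^+),\,P(U^+\partial_x\mathbf w^-)\big]\Big)=R^{-1}\mu(\mathcal LF).\tag{12}$$

*Proof.* Let $N(z)$ have components $P(\mathbf z^\mp\cdot\nabla\mathbf z^\pm)$. Each of its Fourier coefficients is a continuous quadratic form on $L^2$. For any test function, stationarity gives

$$\mathbb E\Big(B_n\,\partial_sF(T_sz)\big|_{s=0}-DF[N(z)]+R_n^{-1}\mathcal LF\Big)=0 .$$

Divide by $B_n$ and pass to the limit. Applying the result to the test functions $F\circ T_s$ shows that $\mu$ is invariant under $T_s$.

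If $F$ is itself invariant, the first term vanishes identically, so $\mu(DF[N])=R^{-1}\mu(\mathcal LF)$. By the invariance of $\mu$ and $F$, we may replace $N(z)$ by $T_{-s}N(T_sz)$, whose components are $P[\mathbf z^\mp(x\mp2s,y)\cdot\nabla\mathbf z^\pm]$. Averaging over $0\le s\le2\pi$ gives Eq. (12). ∎

*Proof of Theorem 1.* We show that a limit state with $R=\infty$ contains no waves. The idea that such limits are carried by $H^1$ eigenfunctions is due to Bedrossian, Coti Zelati, and Glatt-Holtz [15], who treated passive scalars.

Fix $m\ne0$, and let $\mathbf w_m$ be the part of $\mathbf w^+$ with $k_x=m$. It lies in the Hilbert space of complex solenoidal fields $e^{imx}\mathbf v(y)$. On this space $A\mathbf v=P(U^-\mathbf v)$ is bounded and self-adjoint. By Lemma 1, $U^-$ is almost surely a nonconstant trigonometric polynomial.

Let $\Gamma=\mu(\mathbf w_m\otimes\mathbf w_m^*\,|\,U^+,U^-)$ be the conditional covariance. Almost surely it is a nonnegative trace-class operator. Apply Eq. (12) to

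$$F=g(U^+,U^-)\,(\varphi_1,\mathbf w_m)\,\overline{(\varphi_2,\mathbf w_m)},$$

where $g$ is a test function of the shear and $\varphi_1,\varphi_2$ are Fourier modes. The right side vanishes, and we obtain $A\Gamma=\Gamma A$ almost surely.

If $\Gamma\neq0$, it has an eigenvalue $\lambda>0$ whose eigenspace is finite dimensional and invariant under $A$. This eigenspace contains a unit vector $\mathbf v$ with $A\mathbf v=\sigma\mathbf v$, $\sigma$ real. Moreover,

$$\lambda\|\nabla\mathbf v\|^2\le\mu\big(\|\nabla\mathbf w_m\|^2\,|\,U^+,U^-\big)<\infty .$$

Hence $\mathbf v=e^{imx}(\chi',-im\chi)$ with $\chi\in H^2\subset C^1$. The curl of the eigenvalue equation is

$$[(U^--\sigma)\chi']'=m^2(U^--\sigma)\chi .$$

We exclude solutions by Barston's argument [16]. Multiply by $\bar\chi$ and integrate between consecutive zeros of $U^--\sigma$, or over the whole period if there are none. The boundary terms vanish, leaving

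$$\int(U^--\sigma)\big(|\chi'|^2+m^2|\chi|^2\big)dy=0 .$$

So $\chi=0$ on each such interval. There are finitely many zeros, hence $\mathbf v=0$, a contradiction.

Thus $\mathbf w^+=0$ almost surely, and likewise $\mathbf w^-=0$. The only limit state is $\gamma$. Along every sequence with $B_n,R_n\to\infty$ we therefore have $E^\pm\to E_s^\pm$, and $\mathbb E\|\nabla P_K\mathbf z^\pm\|^2\to\epsilon_s^\pm$ for each $K\ge k_f$. Equation (6) completes the proof. ∎

*Proof of Theorem 2.* We treat $\mathbf z^+$ and write $\rho=\rho^+$ and $\epsilon_w=\epsilon_w^+$. It suffices to prove the estimates in every limit state with $R$ fixed. Indeed, they involve finitely many shells, and the boundary of the conditioning event has $\gamma$-measure zero. By compactness they then hold for all large $B$, with slightly worse constants. From now on $c$ and $C$ may depend on $\delta$.

*(i) Reduction to a chain.* For $|m|\ge2$, Eq. (12) with $F=\|P_K\mathbf w_m\|^2$ gives

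$$\mu(\|\nabla P_K\mathbf w_m\|^2)\le R|m|\,\mu\big(\|U^-\|_\infty\|\mathbf w_m\|\,\|\mathbf w_m-P_K\mathbf w_m\|\big).$$

The right side tends to zero as $K\to\infty$, so these modes vanish. With Lemma 1, we may write

$$U^-=(E_s^-)^{1/2}\,Ve^{iy}+\text{c.c.},\qquad \mathbf w^+=\sum_{q\in\mathbb Z}h_q\,\frac{(-q,1)}{\sqrt{\lambda_q}}\,e^{i(x+qy)}+\text{c.c.},$$

where $\lambda_q=1+q^2$. The conditioning event is $\mathcal A=\{\delta\le|V|\le1/\delta\}$. The energy in shell $k\ge2$ is $|h_k|^2+|h_{-k}|^2$.

The scalar product of neighboring polarization vectors is $\kappa_q=(q^2+q+1)/\sqrt{\lambda_q\lambda_{q+1}}$, so that

$$\kappa_q^2=1-\frac1{\lambda_q\lambda_{q+1}},\qquad\kappa_{-1-q}=\kappa_q .$$

Put $(Sh)_q=\kappa_{q-1}h_{q-1}$, $J_V=VS+\bar VS^*$, and $\Lambda=\mathrm{diag}(\lambda_q)$. Let $\mathbf 1_q$ be the basis vectors of $\ell^2$. For test functions $F(V,h)$ invariant under $h\to e^{is}h$, Eq. (12) says that $\mu(\mathcal GF)=0$, where $\mathcal G$ is the generator of

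$$\begin{aligned}dV&=-V\,dt+d\beta_1-i\,d\beta_2,\\ dh&=-(i\rho J_V+\Lambda)h\,dt+\sqrt{\epsilon_w/2}\;\mathbf 1_0\,(d\beta_3-i\,d\beta_4).\end{aligned}\tag{13}$$

*(ii) A dual formula.* Let $g(V)$ be smooth with compact support. We claim that

$$\mu(g|h_q|^2)=\epsilon_w\,\mathbb E\Big[g(V(0))\int_0^\infty|\psi_0(t)|^2dt\Big],\tag{14}$$

where $V(t)$ is the stationary process in Eq. (13) and

$$\dot\psi=(i\rho J_{V(t)}-\Lambda)\psi,\qquad\psi(0)=\mathbf 1_q .$$

To see this, truncate the chain to sites $|p|\le n$, with $n>|q|$. Let $F_t(V,h)$ be the mean of $g|h_q|^2$ at time $t$ for the truncated system started at $(V,h)$. Its propagator has norm at most $e^{-t}$ and depends smoothly on the initial $V$. Hence $F_t=(h,W_t(V)h)+m_t(V)$ is an invariant test function, with $\|W_t\|\le e^{-2t}\sup|g|$.

The truncated generator differs from $\mathcal G$ only in the two end couplings. Since $\mu(\mathcal GF_t)=0$,

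$$\Big|\frac d{dt}\mu(F_t)\Big|\le C\rho\,e^{-2t}\,\mu\big(|V|\,\|h\|\,(|h_{n+1}|+|h_{-n-1}|)\big).$$

The integral of the right side over $t>0$ vanishes as $n\to\infty$.

Let $G_n$ be the truncated propagator along a stationary path of $V$. Itô's isometry gives

$$\lim_{t\to\infty}\mu(F_t)=\epsilon_w\,\mathbb E\Big[g(V(0))\int_0^\infty|G_n(0,-t)_{q0}|^2dt\Big].$$

The vector $G_n(0,-t)^*\mathbf 1_q$ solves the truncated equation for $\psi$ with $V(-t)$ in place of $V(t)$, and $V$ is reversible. These truncations converge as $n\to\infty$ by Duhamel's formula, and their norms are at most $e^{-t}$. Dominated convergence gives Eq. (14).

*(iii) Upper bound.* We use a discrete form of Morawetz's multiplier method [17]. Fix $V(0)\in\mathcal A$. After multiplying each $\psi_p$ by a phase $e^{ip\alpha}$, we may suppose $V(0)=v>0$. Let $\tau$ be the first time at which $|V(t)-v|=v/2$.

Set $\theta_0=2/3$, $\theta_p=1$ for $p\ge1$, and $\theta_{-1-p}=-\theta_p$. Put

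$$X=S\,\mathrm{diag}(\theta_p),\qquad \mathcal M=-\mathrm{Im}(\psi,X\psi),$$

with the scalar product antilinear in its first argument. Then $|\mathcal M|\le\|\psi\|^2$. The commutator $[X,S^*]$ is diagonal, with entries $-d_p$, where $d_p=\kappa_p^2\theta_p-\kappa_{p-1}^2\theta_{p-1}$. Explicitly, $d_{-p}=d_p$ and

$$d_0=\frac23,\qquad d_1=\frac{17}{30},\qquad d_p=\frac{4p}{\lambda_{p-1}\lambda_p\lambda_{p+1}}\quad(p\ge2).$$

In particular $d_2=2/25$ and $d_p\ge c(1+|p|)^{-5}$. Define $D=\sum_pd_p|\psi_p|^2$ and

$$\begin{aligned}Q=(\psi,[X,S]\psi)&=\sum_p\kappa_p\kappa_{p-1}(\theta_p-\theta_{p-1})\bar\psi_{p+1}\psi_{p-1}\\&=\frac23\,\bar\psi_1\psi_{-1}+\frac1{\sqrt{20}}\big(\bar\psi_2\psi_0+\bar\psi_0\psi_{-2}\big).\end{aligned}$$

Young's inequality gives

$$|Q|\le\tfrac12|\psi_0|^2+\tfrac13\big(|\psi_1|^2+|\psi_{-1}|^2\big)+\tfrac1{20}\big(|\psi_2|^2+|\psi_{-2}|^2\big)\le\tfrac34D .$$

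For $t\le\tau$ we have $\mathrm{Re}\,V\ge(\sqrt3/2)|V|$ and $|V|\ge v/2$. Therefore

$$\dot{\mathcal M}\ge\rho\,\mathrm{Re}(\bar VD-VQ)-C(\psi,\Lambda\psi)\ge\frac{\rho v}{20}\,D-C(\psi,\Lambda\psi).$$

Since $\frac d{dt}\|\psi\|^2=-2(\psi,\Lambda\psi)$, integration yields

$$\int_s^\tau D\,dt\le\frac C\rho\,\|\psi(s)\|^2,\qquad0\le s\le\tau .\tag{15}$$

With $s=0$, this bounds the part of the integral in Eq. (14) before $\tau$ by $C/\rho$.

The part after $\tau$ is at most $\frac12\|\psi(\tau)\|^2$. To estimate it, use

$$\|\psi\|^2\le Cn^5D+n^{-2}(\psi,\Lambda\psi)$$

with $n=\rho^{1/7}$. Equation (15) then gives $\int_s^\tau\|\psi\|^2dt\le C\rho^{-2/7}\|\psi(s)\|^2$. As $\|\psi\|$ is nonincreasing, $\|\psi\|^2$ at least halves in every subinterval of $[0,\tau]$ of length $2C\rho^{-2/7}$.

The Gaussian maximal inequality gives $\mathrm{Prob}(\tau\le t)\le Ce^{-c/t}$, uniformly for $V(0)\in\mathcal A$. Taking $t=\rho^{-1/7}$, we find $\mathbb E\|\psi(\tau)\|^2\le Ce^{-c\rho^{1/7}}\le C/\rho$. Equation (14) now shows that

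$$\mu\big(1_{\mathcal A}|h_q|^2\big)\le C\epsilon_w/\rho\qquad\text{for every }q .\tag{16}$$

This is the upper bound in Eq. (10).

*(iv) Lower bound and flux.* Let $0\le g\le1$ be smooth, nonzero, and supported in $\mathcal A$. The choice $F=g\sum_{|q|\le k}|h_q|^2$ gives

$$\epsilon_w\mu(g)+\mu\Big((\mathcal Gg)\sum_{|q|\le k}|h_q|^2\Big)-2\mu\Big(g\sum_{|q|\le k}\lambda_q|h_q|^2\Big)=\rho\,\mu(g\Theta_k),\tag{17}$$

where the transfer through the two ends satisfies

$$|\Theta_k|\le2|V|\big(|h_k||h_{k+1}|+|h_{-k}||h_{-k-1}|\big).$$

By Eq. (16), the second and third terms on the left of Eq. (17) are at most $C\epsilon_wk^3/\rho$ in size. For $k\le c\rho^{1/3}$ the left side is therefore at least $\epsilon_w\mu(g)/2$. Schwarz's inequality and Eq. (16) bound the right side by

$$C\rho\,(\epsilon_w/\rho)^{1/2}\,\big[\mu\big(g\,(|h_k|^2+|h_{-k}|^2)\big)\big]^{1/2}.$$

This proves the lower bound in Eq. (10).

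Equation (17) also holds with $g$ replaced by $1$ or by $1-g$. Letting $k\to\infty$ in these two cases gives

$$2\mu\big((h,\Lambda h)\big)=\epsilon_w,\qquad 2\mu\big((1-g)(h,\Lambda h)\big)=\epsilon_w\mu(1-g)-\mu\big((\mathcal Gg)\|h\|^2\big).$$

Split $\|h\|^2$ at $|q|=\rho^{1/3}$. The first identity and Eq. (16) give $\mu(1_{\mathcal A}\|h\|^2)\le C\epsilon_w\rho^{-2/3}$. By Eq. (6), the limiting flux therefore obeys

$$0\le1-\frac{\Pi^+(K)}{\epsilon_w}=\frac2{\epsilon_w}\,\mu\Big(\sum_{\lambda_q\le K^2}\lambda_q|h_q|^2\Big)\le\mu(1-g)+C\Big(\frac{K^3}\rho+\rho^{-2/3}\Big).$$

The term $\mu(1-g)$ can be made arbitrarily small by the choice of $\delta$ and $g$. This proves the last assertion. ∎

The results have a simple physical reading. Almost all the energy resides in the shear modes. These are protected by the Casimirs, so their energy is linear in the injection rate, which explains Eq. (8). Perez and Boldyrev [18] proposed a linear relation in three dimensions on quite different grounds.

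The waves of each species are phase mixed [19] by the shear of the other. Their wavenumber grows linearly in time, so a constant flux leaves equal energy in each shell, as in Eq. (11). This transfer is nonlocal, whereas Eqs. (1) and (2) both assume locality. Some forcing of the opposite species is essential: if $\mathbf z^-$ is not forced at all, it vanishes and $\Pi^+=0$.

The scope of the theorems is limited in three ways. They concern stationary states with white-in-time forcing and a mean field along a box axis. The thresholds on $B$ are not explicit, and in Theorem 2 the threshold depends on $R$. Finally, $B_0$ must dominate the fluctuations. The case $B_0=0$, studied in Fig. 1 of Ref. 2 and in Ref. 6, remains open, as does the limit $\nu\to0$ at fixed $B_0$ and $\epsilon$.

To conclude, randomly forced 2D MHD turbulence in a strong mean field has constant and generally unequal Elsässer fluxes, so the rejection of Eq. (1) in Ref. 2 is correct in this regime. Unequal fluxes do not, however, imply Kolmogorov scaling. The exact laws are Eqs. (8) and (11), which exclude Eqs. (2) and (3) as well.

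---

[1] D. Biskamp and E. Schwarz, Phys. Plasmas **8**, 3282 (2001).

[2] M. K. Verma, G. Dar, and V. Eswaran, Phys. Plasmas **9**, 1484 (2002).

[3] M. Dobrowolny, A. Mangeney, and P. Veltri, Phys. Rev. Lett. **45**, 144 (1980).

[4] E. Marsch, in *Reviews in Modern Astronomy*, edited by G. Klare (Springer, Berlin, 1990), p. 43.

[5] M. K. Verma, D. A. Roberts, M. L. Goldstein, S. Ghosh, and W. T. Stribling, J. Geophys. Res. **101**, 21619 (1996).

[6] M. Verma, A. K. Jha, S. Nirgudkar, and M. K. Verma, arXiv:2510.04658.

[7] J. V. Shebalin, W. H. Matthaeus, and D. Montgomery, J. Plasma Phys. **29**, 525 (1983).

[8] S. Nazarenko, New J. Phys. **9**, 307 (2007).

[9] N. Tronko, S. V. Nazarenko, and S. Galtier, Phys. Rev. E **87**, 033103 (2013).

[10] J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, and F. Weber, Commun. Math. Phys. **367**, 1045 (2019); Arch. Ration. Mech. Anal. **237**, 103 (2020).

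[11] M. Sermange and R. Temam, Commun. Pure Appl. Math. **36**, 635 (1983); I. Chueshov and A. Millet, Appl. Math. Optim. **61**, 379 (2010).

[12] S. Kuksin and A. Shirikyan, *Mathematics of Two-Dimensional Turbulence* (Cambridge University Press, Cambridge, 2012), Chaps. 2 and 5.

[13] P. J. Morrison and R. D. Hazeltine, Phys. Fluids **27**, 886 (1984).

[14] S. Kuksin and A. Maiocchi, Nonlinearity **28**, 2319 (2015); arXiv:1311.6793.

[15] J. Bedrossian, M. Coti Zelati, and N. Glatt-Holtz, Commun. Math. Phys. **348**, 101 (2016).

[16] E. M. Barston, Ann. Phys. (N.Y.) **29**, 282 (1964).

[17] C. S. Morawetz, Proc. R. Soc. London A **306**, 291 (1968).

[18] J. C. Perez and S. Boldyrev, Phys. Rev. Lett. **102**, 025003 (2009).

[19] J. Heyvaerts and E. R. Priest, Astron. Astrophys. **117**, 220 (1983).
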